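\documentclass[a4paper, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\Qur}{\Q_p^{\mathrm{ur}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Existential undecidability from one Eisenstein polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A field is \emph{existentially decidable} if some algorithm recognises the existential sentences in the language of rings, without parameters, that are true in it.
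For henselian valued fields it is natural to ask whether this property is inherited from the residue field.
Anscombe and Fehm \cite{AF} proved that it is in equal characteristic.
In mixed characteristic it is not, even if polynomials in one variable cause no difficulty, by the following result of Dittmann \cite[Theorem 1.1]{Dit}.
The purpose of this note is to give it a short elementary proof.

\begin{theorem}\label{thm:intro-main}
  For every prime $p$, some complete discretely valued field $(E,v)$ of characteristic $0$ and residue characteristic $p$ has the following three properties.
  \begin{enumerate}
  \item The residue field $Ev$ is existentially decidable.
  \item It is decidable whether a given $f \in \Q[X]$ has a zero in $E$.
  \item The field $E$ is not existentially decidable.
  \end{enumerate}
\end{theorem}
The method also gives an example in which the full first-order theory of $Ev$ is decidable, see Theorem \ref{thm:strong}.

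The proof in \cite{Dit} first constructs an existentially decidable field with an existentially undecidable quadratic extension.
This takes Ershov's fields with a local-global principle, Weil restrictions of pointless curves, the Grunwald--Wang Theorem, a saturation argument and the existential decidability of $\F_p(\!(s)\!)$.
We neither use nor reprove that auxiliary example.
In its place we have the following statement, which comes down to a congruence modulo the square of the maximal ideal.

\begin{theorem}\label{thm:intro-constant}
  Let $K$ be a field of characteristic $p>0$ and let $t \in K$.
  There is a complete discretely valued field of characteristic $0$ with residue field $K$ in which some non-empty set of lifts of $t$ is existentially definable without parameters.
\end{theorem}
Every field containing $\Fbar$ is existentially decidable, but the set of primes $\ell$ for which a given element $t$ is an $\ell$-th power in such a field can be undecidable.
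Theorem \ref{thm:intro-constant} makes this set visible in the valued field.
The idea of storing information about the residue field in a ramified extension comes from \cite{AJ, Dit, ADJ}; the sources are discussed in Remark \ref{rem:earlier}.

\section{The construction}\label{sec:construction}

Fix a prime $p$, a field $K$ of characteristic $p$ and an element $t \in K$.
By Cohen's classical theorem, there is a complete discretely valued field $F$ of characteristic $0$ with uniformiser $p$ and residue field $K$ (complete the ring given by \cite[Theorem 29.1]{Matsumura}).
Choose a lift $\tau \in F$ of $t$, and let $E = F(\pi)$, where
\[ \pi^p = p(1 + \pi\tau). \]
The polynomial $X^p - p\tau X - p$ is Eisenstein, so $E$ is a complete discretely valued field with uniformiser $\pi$ and residue field $K$.
We normalise its valuation by $v(\pi) = 1$, so that $v(p) = p$.
We write $\OO$ for the valuation ring, $\mm$ for its maximal ideal, and $\overline{a}$ for the residue of $a \in \OO$.

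The point of the construction is that the defining equation determines $t$.

\begin{lemma}\label{lem:key}
  If $x \in E$ and $y \in \OO$ satisfy $x^p = p(1+xy)$, then $\overline{y} = t$.
\end{lemma}
\begin{proof}
  The element $x$ is integral over $\OO$, so $x \in \OO$, and then $x^p \in \mm$ gives $x \in \mm$.
  Hence $1+xy$ is a unit and $v(x) = 1$.
  Writing $x = u\pi$ with $u \in \OO^\times$, the equation becomes
  \[ u^p(1 + \pi\tau) = 1 + \pi u y. \]
  Thus $\overline{u}^p = 1$, and so $\overline{u} = 1$ because $K$ has characteristic $p$.
  Now $u^p \equiv 1 + (u-1)^p \pmod{p}$, and both $p$ and $(u-1)^p$ lie in $\mm^2$.
  Therefore $u^p \equiv 1 \pmod{\mm^2}$.
  The displayed equation yields $\pi\tau \equiv \pi u y \pmod{\mm^2}$, whence $t = \overline{u}\,\overline{y} = \overline{y}$.
\end{proof}

To express the condition $y \in \OO$, we use a standard variant of Julia Robinson's formula \cite{Robinson}.
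Let $\theta(y)$ be the formula
\[ \exists x, w \; \big( x^p = p(1+xy) \;\wedge\; w^{p+1} = 1 + p y^{p+1} \big). \]

\begin{proposition}\label{prop:theta}
  The formula $\theta(\tau)$ holds in $E$.
  If $\theta(y)$ holds in $E$, then $y \in \OO$ and $\overline{y} = t$.
\end{proposition}
\begin{proof}
  For $y = \tau$, take $x = \pi$ and obtain $w$ from Hensel's Lemma.
  Now suppose that $\theta(y)$ holds.
  If $v(y) < 0$, then $v(1 + py^{p+1}) = p + (p+1)v(y)$ is not divisible by $p+1$, so $w$ cannot exist.
  Hence $y \in \OO$, and Lemma \ref{lem:key} applies.
\end{proof}

Theorem \ref{thm:intro-constant} follows.

\section{The algebraic part}

We keep the notation of the last section, and identify $\Q_p$ with the closure of $\Q$ in $E$.
Let $\Qur$ be the maximal unramified extension of $\Q_p$.

\begin{lemma}\label{lem:unramified}
  If $t$ is transcendental over $\F_p$, then every finite extension $N$ of $\Q_p$ inside $E$ is unramified.
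\end{lemma}
\begin{proof}
  The group $v(N^\times) \subseteq \Z$ contains the prime $p$.
  So if $N/\Q_p$ is ramified, there is an $x \in N$ with $v(x) = 1$.
  The residue field of $N$ is finite, hence perfect, so after multiplying $x$ by a unit of $N$ we have $x^p/p \equiv 1 \pmod{\mm}$.
  Then $y = (x^p/p - 1)/x$ lies in $N \cap \OO$ and satisfies $x^p = p(1+xy)$.
  By Lemma \ref{lem:key}, the finite residue field of $N$ contains $t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:algebraic}
  Suppose that $\Fbar \subseteq K$ and that $t$ is transcendental over $\F_p$.
  Then a polynomial $f \in \Q[X]$ has a zero in $E$ if and only if it has one in $\Qur$, and this condition is decidable.
\end{proposition}
\begin{proof}
  By Hensel's Lemma, $E$ contains all roots of unity of order prime to $p$, and so it contains $\Qur$.
  By Lemma \ref{lem:unramified}, every element of $E$ which is algebraic over $\Q$ lies in $\Qur$.
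  This gives the equivalence.

  The decidability is well known, and we recall the argument.
  Constant polynomials are trivial to handle.
  Otherwise, after removing repeated factors and rescaling, we may take $f \in \Z[X]$ to be monic and separable of degree $n \geq 1$.
  Any zero of $f$ in $\Qur$ lies in the ring of integers $R = \Z_p[T]/(g)$ of the unramified extension of degree $n!$, where $g \in \Z[T]$ is any monic polynomial of degree $n!$ which is irreducible modulo $p$.
  Compute $a, b \in \Z[X]$ with $af + bf' = D \in \Z \setminus \{0\}$, and put $r = 2v_p(D) + 1$.
  If $x \in R$ satisfies $f(x) \equiv 0 \pmod{p^r}$, then $v_p(f'(x)) \leq v_p(D)$, so $v_p(f(x)) > 2v_p(f'(x))$, and $f$ has a zero in $R$ by Hensel's Lemma.
  It therefore suffices to search for a zero of $f$ in the finite ring $R/p^rR = \Z[T]/(p^r, g)$.
\end{proof}

\section{Existential undecidability}

It remains to choose $K$ and $t$.
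Fix an undecidable set $S$ of primes with $p \notin S$.

\begin{proof}[Proof of Theorem \ref{thm:intro-main}]
  Let $t$ be transcendental over $\Fbar$.
  Inside an algebraic closure of $\Fbar(t)$, let $K$ be the directed union of the fields $\Fbar(t^{1/m})$, where $m$ runs through the products of distinct primes from $S$.
  In the rational function field $\Fbar(s)$, the element $s^m$ is an $\ell$-th power exactly when $\ell \mid m$.
  Hence for all primes $\ell \neq p$,
  \begin{equation}\label{eq:powers}
    t \text{ is an $\ell$-th power in } K \iff \ell \in S. \tag{$*$}
  \end{equation}
  Let $(E,v)$ be the field constructed from $K$ and $t$ in Section \ref{sec:construction}.

  We have $\Fbar \subseteq K \subseteq \overline{K}$, existential sentences pass to larger fields, and the theory of algebraically closed fields of characteristic $p$ is complete and decidable.
  So $K = Ev$ satisfies the same existential sentences as $\Fbar$, and (1) holds.
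  Property (2) is Proposition \ref{prop:algebraic}.

  For (3), we show that for all primes $\ell \neq p$,
  \[ E \models \exists z\, \theta(z^\ell) \iff \ell \in S. \]
  If $\ell \in S$, then Hensel's Lemma lifts an $\ell$-th root of $t \neq 0$ to an $\ell$-th root $z$ of $\tau$, and $\theta(z^\ell)$ holds by Proposition \ref{prop:theta}.
  Conversely, if $\theta(z^\ell)$ holds, the same proposition gives $z \in \OO$ and $\overline{z}^\ell = t$, so $\ell \in S$ by \eqref{eq:powers}.
  A decision procedure for the existential theory of $E$ would thus decide $S$.
\end{proof}

The undecidability already occurs for single polynomial equations over $\Z$.
Indeed, $p$ is not a square in $E$ by Proposition \ref{prop:algebraic}, so the two equations $P = 0$ and $Q = 0$ in $\theta$ can be replaced by $P^2 - pQ^2 = 0$.

With a different choice of $K$ and two classical completeness theorems, we obtain more.

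\begin{theorem}\label{thm:strong}
  In Theorem \ref{thm:intro-main}, one can arrange that $Ev$ is perfect and that both $Ev$ and $E \cap \overline{\Q}$ have decidable first-order theory.
\end{theorem}
\begin{proof}
  Let $K$ be a non-principal ultraproduct of the fields $\F_{p^{n!}}$, $n \geq 1$.
  It is perfect and contains $\Fbar$.
  Let $g_n$ generate $\F_{p^{n!}}^\times$, let $m_n$ be the product of the primes in $S$ up to $n$, and let $t \in K$ be the class of the sequence $(g_n^{m_n})_n$.
  For a prime $\ell \neq p$ and $n \geq \ell$ we have $\ell \mid p^{n!} - 1$, so $g_n^{m_n}$ is an $\ell$-th power if and only if $\ell \mid m_n$, i.e.\ if and only if $\ell \in S$.
  Thus \eqref{eq:powers} holds by \L o\'s's Theorem.
  Since $S$ is undecidable, it omits some prime $\ell \neq p$, and so $t \notin \Fbar$.
  The proof of (1)--(3) used nothing else about $K$ and $t$, so these properties hold for the resulting field $E$.

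  By Ax \cite{Ax}, the infinite models of the theory of finite fields form a computably axiomatisable class, and two of them are elementarily equivalent if their subfields of elements algebraic over the prime field are isomorphic.
  Adding axioms which say that the characteristic is $p$ and that every non-constant polynomial over $\F_p$ has a zero therefore gives a complete computable axiomatisation of $K$.
  So $K$ is decidable.

  Finally, the proof of Proposition \ref{prop:algebraic} shows that $E \cap \overline{\Q} = \Qur \cap \overline{\Q}$.
  This field is henselian with value group $\Z$, uniformiser $p$ and residue field $\Fbar$.
  The theory of henselian valued fields of characteristic $0$ with algebraically closed residue field of characteristic $p$, and with value group a $\Z$-group whose least positive element is the value of $p$, is complete by the unramified Ax--Kochen--Ershov Theorem (see \cite{AJ}).
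  It is computably axiomatised, so $E \cap \overline{\Q}$ is decidable.
\end{proof}

\begin{remark}
  The field in \cite{Dit} has absolute ramification index $2$, while ours has index $p$.
  It also shares its algebraic part with a local field, and this feature can be had here too.
  Take for $K$ the Hahn series field $\F_p(\!(t^\Gamma)\!)$, where $\Gamma \subseteq \Q$ is generated by the $1/\ell$ with $\ell \in S$.
  Then \eqref{eq:powers} holds, and $K$ is existentially decidable by the theorem of Anscombe and Fehm quoted in the introduction \cite[Corollary 7.5]{AF}.
  As $\F_p$ is relatively algebraically closed in $K$, Lemma \ref{lem:unramified} gives $E \cap \overline{\Q} = \Q_p \cap \overline{\Q}$.
\end{remark}

\begin{remark}\label{rem:earlier}
  Theorem \ref{thm:intro-main} answers a question from \cite[Remark 7.6]{AF}.
  An earlier answer by Kartas, in which the undecidability comes from the algebraic part, is described in \cite[Remark 5.3]{Dit}.

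  The constructions in \cite[Example 11.5]{AJ}, \cite[Section 5]{Dit} and \cite[Example 2.4]{ADJ} all adjoin $\sqrt{pa}$ to $F$ for a unit $a$, in order to record a quadratic extension of the residue field.
  Anscombe, Dittmann and Jahnke \cite{ADJ} describe in general, through Eisenstein polynomials, the structure that a finitely ramified henselian field induces on its residue field.
  Theorem \ref{thm:intro-constant} is an explicit instance of such structure, although we do not use their results.

  The algebra behind it is also of a familiar kind.
  Trinomial normal forms for ramified extensions of degree $p$ of local fields, with the residue of a coefficient as an invariant, go back to Amano \cite{Amano}.
  The rigidity of $p$-th powers modulo $\mm^2$ is used in equal characteristic, to separate existential theories with parameters, in \cite[Example 1.4]{Dit26}.
  What we add is the use of wild ramification to record an element of the residue field rather than a quadratic extension.
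  This allows the residue field to contain $\Fbar$, so that its existential decidability is automatic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Amano}
S.~Amano, \emph{Eisenstein equations of degree $p$ in a $\mathfrak{p}$-adic field}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{18} (1971), 1--21.

\bibitem{ADJ}
S.~Anscombe, P.~Dittmann and F.~Jahnke, \emph{Ax--Kochen--Ershov principles for finitely ramified henselian fields}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2305.12145.

\bibitem{AF}
S.~Anscombe and A.~Fehm, \emph{The existential theory of equicharacteristic henselian valued fields}, Algebra Number Theory \textbf{10} (2016), 665--683.

\bibitem{AJ}
S.~Anscombe and F.~Jahnke, \emph{The model theory of Cohen rings}, Confluentes Math. \textbf{14} (2022), no.~2, 1--28.

\bibitem{Ax}
J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. (2) \textbf{88} (1968), 239--271.

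\bibitem{Dit}
P.~Dittmann, \emph{Two examples concerning existential undecidability in fields}, J. Symb. Log., published online 2023; arXiv:2211.01775.

\bibitem{Dit26}
P.~Dittmann, \emph{Existential theories of henselian valued fields under a formal smoothness assumption}, preprint, 2026; arXiv:2602.20736.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Robinson}
J.~Robinson, \emph{The decision problem for fields}, in: The Theory of Models, North-Holland, 1965, 299--311.

\end{thebibliography}

\end{document}
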